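\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Rset{\mathbb{R}}
\def\Cset{\mathbb{C}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\D{\mathrm{D}}
\def\E{\mathsf{E}}
\def\epsilon{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lspan}{span}
\newcommand{\KH}{K_{\mathrm{Ham}}}

\begin{document}

\title[Orbital Instability of Sign-Changing Solitary Waves]{Orbital Instability of Sign-Changing Solitary Waves in Coupled Nonlinear Schr\"odinger Equations without the Fermi Golden Rule}
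\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse of the Grillakis-Shatah-Strauss stability theorem for coupled nonlinear Schr\"odinger equations on the line whose energy contains a cross term of type $|u_1|^p|u_2|^p$, where $2<p<3$ is not a quotient of two odd integers. A nondegenerate two-component solitary wave is orbitally stable if and only if its Hamiltonian-Krein index is zero. In particular, it is unstable whenever a component changes sign, even if it is spectrally stable. The wave may have any amplitude. No Fermi golden rule is assumed, and internal resonances, embedded eigenvalues and threshold resonances are allowed. The result applies to the usual power system when the two frequencies differ by a factor less than $p^2$. For all frequencies it applies to the cubic and saturable systems after an explicit, arbitrarily small term is added. The proof shows that an oscillation of negative energy must produce phase slips at the zeros of the wave, and that phase slips radiate.
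\end{abstract}
\maketitle

\section{Introduction}

Two interacting wave envelopes on the line are described by the coupled nonlinear Schr\"odinger (CNLS) equations
\begin{equation}\label{eqn:CNLS}
\i\partial_tu_j+\partial_x^2u_j+\partial_jF(|u_1|^2,|u_2|^2)u_j=0,\qquad j=1,2,
\end{equation}
for $u=(u_1,u_2):\Rset\times\Rset\to\Cset^2$. A standard choice is the power nonlinearity
\begin{equation}\label{eqn:power}
F(\zeta_1,\zeta_2)=\frac1p\bigl(\zeta_1^p+2\beta_1(\zeta_1\zeta_2)^{p/2}+\beta_2\zeta_2^p\bigr),
\end{equation}
which gives the cubic system of fiber optics for $p=2$ and is mass-subcritical for $p<3$. The Hamiltonian, the two masses and the momentum,
\[
\mathcal H=\frac12\int\bigl(|\partial_xu|^2-F\bigr)\d x,\qquad
\mathcal M_j=\frac12\int|u_j|^2\d x,\qquad
\mathcal P=\frac12\Im\int\bar u\cdot\partial_xu\,\d x,
\]
are conserved. By a \emph{solitary wave} we mean a solution
\begin{equation}\label{eqn:sw}
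u_j(t,x)=\e^{\i\omega_jt}U_j(x),\qquad\omega_j>0,\qquad 0\ne U_j\in H^1(\Rset,\Rset),\qquad j=1,2.
\end{equation}
We want to know which of these waves are orbitally stable.

Energy minimizers have been treated by variational methods; see, e.g., \cite{Bh15,MMP10} for \eqref{eqn:power}. For a general nondegenerate wave, the theory of Grillakis, Shatah and Strauss \cite{GSS90} gives stability if the Hamiltonian-Krein index $\KH$ of \cite{KKS04,Pe05} is zero, and instability if it is odd. It gives no answer for a positive even index, which is common for sign-changing waves.

Most work on such waves concerns the spectrum. For the nonintegrable cubic system, Yang \cite{Ya97} and Pelinovsky and Yang \cite{PeYa05} found the multihump waves that they computed to be unstable. Yagasaki and Yamazoe \cite{YaYa20} proved spectral instability near bifurcations from one-component waves, when an eigenvalue of negative Krein signature is embedded in the essential spectrum and certain coefficients are nonzero; see also \cite{CPV05}. However, spectrally stable multihump waves have been found numerically for saturable nonlinearities \cite{PeYa05} and rigorously for the Manakov system \cite{LPS26}. So the spectrum alone does not decide the question.

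For the scalar equation, Cuccagna \cite{Cu09} conjectured that a real standing wave with an eigenvalue of negative signature is orbitally unstable even when it is spectrally stable. The expected cause is that a harmonic of the corresponding mode radiates, which makes a mode of negative energy grow \cite{Cu09,KPS15}. Instability theorems of this kind are proved in \cite{Cu09,CuMa15,CuMa16} in dimensions two and three; see \cite{CuMa22} for small solutions on the line with a potential. They assume that there are no embedded eigenvalues or threshold resonances, that the internal modes are nonresonant, and that the nonlinear Fermi golden rule \cite{Si93,SoWe99} holds. The last hypothesis says that certain implicitly defined integrals do not vanish, and its validity is singled out as an open question in \cite{CuMa16}.

In this paper we prove the analogue of this conjecture for nondegenerate waves of a class of CNLS equations, with none of those hypotheses: \emph{the wave is orbitally stable if and only if $\KH=0$}. Let $2<p<3$ not be a quotient of two odd integers. The class contains \eqref{eqn:power} with $\beta_1\ne0$, provided that $p^{-2}<\omega_2/\omega_1<p^2$. With no condition on the frequencies, it contains
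\begin{equation}\label{eqn:pert}
F=F_0+\gamma\,\e^{-1/(\zeta_1+\zeta_2)}(\zeta_1\zeta_2)^{p/2}
\end{equation}
for every smooth $F_0=O(|\zeta|^2)$ and every $\gamma\ne0$. The value $\gamma=0$, and hence the exactly cubic system, is not covered.

The proof has three parts. First, a nontrivial linearized solution of nonpositive energy and polynomial growth must send mass back and forth through a zero of $U_1$ or $U_2$. Each reversal is a phase slip. Second, at such a zero the cross term acts as a point source $|b|^{p-1}b$, where $b(t)$ is proportional to the mass flux. This source is singular at a phase slip, so it radiates at arbitrarily high frequencies. Third, a solution that stays near the wave forever cannot emit that radiation. This needs care because the cubic term is long-range and no decay is available.

Several ideas are borrowed. Reduction to a linear Liouville theorem follows Martel and Merle \cite{MaMe00}, and logarithmic convexity is used as in Knops and Payne \cite{KnPa71}. Deriving rigidity from the way a point nonlinearity spreads the time spectrum goes back to Komech and Komech \cite{KoKo07}. The quartic correction of a frequency-localized mass density is of the type used by Ifrim and Tataru \cite{IfTa23}.

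The paper is arranged as follows. Section~2 contains the assumptions and the main results. Section~3 treats the linearized problem and the point sources. In Section~4 we bound the radiation of solutions that stay near the wave, and in Section~5 we prove the main theorems. Section~6 gives examples, including spectrally stable waves to which the theorems apply. One technical lemma is proved in Appendix~A.

\section{Main Results}

\subsection{Assumptions}

Identify $\Cset^2$ with $\Rset^4$, and let $W(u)=\frac12F(|u_1|^2,|u_2|^2)$ and $f=\nabla W$. Thus $f_j(u)=\partial_jF\,u_j$.

\begin{itemize}
\item[\textbf{(A1)}] We have
\[
W(u)=W_0(u)+\frac1ph(u)|u_1|^p|u_2|^p,
\]
where $2<p<3$ is not a quotient of two odd integers, and $W_0,h$ depend only on $|u_1|,|u_2|$. The function $h\in C^4(\Cset^2\setminus\{0\})$ has no zeros. The function $W_0\in C^4(\Cset^2)$ satisfies $W_0(0)=0$ and $\nabla W_0=f^{\mathrm c}+O(|u|^{2p-1})$ as $u\to0$, where $f^{\mathrm c}_j(u)=\sum_l\beta_{jl}|u_l|^2u_j$ with $\beta_{jl}=\beta_{lj}\in\Rset$.
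\item[\textbf{(A2)}] For some $m\ge0$ with $(p+m)^2>\max\{\omega_1/\omega_2,\omega_2/\omega_1\}$, we have $\D^lh(u)=O(|u|^{m-l})$ as $u\to0$ for $0\le l\le4$.
\end{itemize}

Then $f\in C^1$ and $|\D f(u)|\le C|u|^2$ on bounded sets. So \eqref{eqn:CNLS} is locally well posed in $H^1$, and $\mathcal H,\mathcal M_j,\mathcal P$ are conserved (see \cite{Ca03}).

Fix a solitary wave \eqref{eqn:sw}. Let $\omega=\diag(\omega_1,\omega_2)$, let $\mathbf e_j$ be the standard basis vectors, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing. For $\Rset^2$-valued $a,b$ define $\mathcal L_\pm$ and $\mathcal Q$ by
\begin{gather*}
\mathcal L_+a+\i\mathcal L_-b=\bigl(-\partial_x^2+\omega-\D f(U)\bigr)(a+\i b),\\
\mathcal Q(a+\i b)=\langle\mathcal L_+a,a\rangle+\langle\mathcal L_-b,b\rangle.
\end{gather*}
The form $\mathcal Q$ is the Hessian of the action $\mathcal S=\mathcal H+\sum_j\omega_j\mathcal M_j$ at its critical point $U$. Put
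\begin{gather*}
Z_+=\Rset U',\qquad Z_-=\lspan\{U_1\mathbf e_1,U_2\mathbf e_2\},\\
X_\pm=\{\varphi\in H^1(\Rset,\Rset^2)\mid\langle\varphi,z\rangle=0\text{ for all }z\in Z_\mp\}.
\end{gather*}
Then $Z=Z_++\i Z_-$ consists of the symmetry directions, and $X=X_++\i X_-\supset Z$ is the tangent space to the level set of $(\mathcal M_1,\mathcal M_2,\mathcal P)$. We call the wave \emph{nondegenerate} if the following holds.

\begin{itemize}
\item[\textbf{(A3)}] If $a\in X_+$ and $\mathcal L_+a\in Z_-$, then $a\in Z_+$.
\end{itemize}

Let $\KH$ be the negative index of $\mathcal Q$ on $X$. The usual hypotheses are that $\Ker\mathcal L_+=\Rset U'$ and that the matrix $(\partial\mathcal M_j/\partial\omega_l)$ is nonsingular. They imply \textbf{(A3)}, and under them the index theorem \cite{KKS04,Pe05} states that
\begin{equation}\label{eqn:index}
\KH=k_{\mathrm r}+2k_{\mathrm c}+2k_{\mathrm i}^-.
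\end{equation}
Here $k_{\mathrm r}$, $k_{\mathrm c}$ and $k_{\mathrm i}^-$ count the eigenvalues of $(a,b)\mapsto(\mathcal L_-b,-\mathcal L_+a)$ that are, respectively, positive, in the open first quadrant, and in $\i(0,\infty)$ with negative Krein signature. We use \eqref{eqn:index} only in Section~6.

\subsection{Orbital Stability and Instability}

Let $G$ be the group generated by the translations and the two phase rotations.

\begin{dfn}
The wave \eqref{eqn:sw} is \emph{orbitally stable} if, for each $\epsilon>0$, every solution with $u(0)$ close enough to $U$ in $H^1$ is global and satisfies $\dist_{H^1}(u(t),GU)<\epsilon$ for all $t\in\Rset$.
\end{dfn}

Since $\bar u(-t)$ is also a solution, asking this only for $t\ge0$ gives the same notion.

\begin{thm}\label{thm:main}
Suppose that {\rm\textbf{(A1)}--\textbf{(A3)}} hold. Then the solitary wave \eqref{eqn:sw} is orbitally stable if and only if $\KH=0$. In particular, it is orbitally unstable if $U_1$ or $U_2$ changes sign.
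\end{thm}

The instability follows from a stronger fact: all perturbations of lower energy with the same masses and momentum escape.

\begin{thm}\label{thm:escape}
Suppose that {\rm\textbf{(A1)}--\textbf{(A3)}} hold. Then there is $\epsilon_*>0$ such that every solution $u\in C(\Rset,H^1)$ of \eqref{eqn:CNLS} with
\begin{equation}\label{eqn:lower}
\mathcal M_j(u)=\mathcal M_j(U)\quad(j=1,2),\qquad\mathcal P(u)=0,\qquad\mathcal H(u)<\mathcal H(U)
\end{equation}
satisfies $\sup_{t\in\Rset}\dist_{H^1}(u(t),GU)\ge\epsilon_*$.
\end{thm}

Theorems~\ref{thm:escape} and \ref{thm:main} are proved in Sections~5.3 and 5.4, respectively.

\begin{rmk}
The smooth case $h=0$ is different. For instance, if $F$ depends only on $\zeta_1+\zeta_2$ and $\omega_1\ne\omega_2$, small unitary rotations of \eqref{eqn:sw} oscillate near the wave and never radiate. Degenerate waves, the excluded rational exponents, and frequency ratios violating \textbf{(A2)} are also left open. We do not claim that these three restrictions are necessary for the instability of sign-changing waves.
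\end{rmk}

\section{Linearized Problem and Point Sources}

We write $\langle x\rangle=(1+x^2)^{1/2}$, $D_t=-\i\partial_t$ and $D_x=-\i\partial_x$.

\subsection{Nodes}

Each $U_j$ solves the scalar linear equation $U_j''=(\omega_j-\partial_jF)U_j$, in which $\partial_jF=O(|U|^2)$ is continuous. Hence $|U_j(x)|\asymp\e^{-\sqrt{\omega_j}|x|}$ for large $|x|$, and $U_j$ has finitely many zeros, all simple. The first integral
\[
|U'|^2-U\cdot\omega U+2W(U)=0
\]
shows that $U_1$ and $U_2$ have no common zero. We call their zeros the \emph{nodes} $x_\alpha$, and we let $j_\alpha$ be the index with $U_{j_\alpha}(x_\alpha)=0$. The \emph{nodal values} of a vector function $\varphi$ are the numbers $\varphi_{j_\alpha}(x_\alpha)$.

By \textbf{(A2)} we can fix $\theta$ such that
\begin{equation}\label{eqn:theta}
0<\theta\le\min\{3-p,\tfrac12\},\qquad(p+m)\min_j\sqrt{\omega_j}>(1+\theta)\max_j\sqrt{\omega_j}.
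\end{equation}
For $x$ not a node and $z\in\Cset^2$, write
\[
f(U(x)+z)=f(U(x))+\D f(U(x))z+Q(x,z)+R(x,z),
\]
where $Q(x,z)=\frac12\D^2f(U(x))(z,z)$. The next lemma says that $R$ concentrates at the nodes. Its proof is given in Appendix~A.

\begin{lem}\label{lem:Taylor}
There is $\rho\in L^1(\Rset)$ such that $|\D^2f(U)|\le C\rho$, and $|R(x,z)|\le C(1+\rho(x))|z|^2$ for bounded $z$. For small $\lambda>0$, let $I_\alpha=\{|x-x_\alpha|\le\lambda^{1/2}\}$, $I=\bigcup_\alpha I_\alpha$ and $R^*(x)=\sup_{|z|\le\lambda}|R(x,z)|$. Then, for $L\ge1$,
\begin{equation}\label{eqn:Rstar}
\int_{[-2L,2L]\setminus I}R^*\,\d x+\lambda^{1/2}\int_IR^*\,\d x\le C\lambda^{p+\theta/2}+CL\lambda^3.
\end{equation}
Moreover, there are real constants $c_\alpha\ne0$ such that, if $\|\xi\|_{H^1}\le\lambda$ and $b_\alpha=\Im\xi_{j_\alpha}(x_\alpha)$, then
\begin{equation}\label{eqn:point}
\int_{I_\alpha}R(x,\xi(x))\,\d x=\i c_\alpha|b_\alpha|^{p-1}b_\alpha\mathbf e_{j_\alpha}+O(\lambda^{p+\theta/2}).
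\end{equation}
\end{lem}

\subsection{Jost Solutions at High Frequencies}

In the variables $\Xi=(\xi,\bar\xi)\in\Cset^4$ the linearized equation reads
\[
(-\partial_x^2+\Omega+\Sigma D_t-\mathcal V)\Xi=0,\qquad\Omega=\diag(\omega,\omega),\quad\Sigma=\diag(1,1,-1,-1).
\]
The matrix $\mathcal V(x)$ represents $\D f(U(x))$. It is real, symmetric, continuous and exponentially decaying. For large real $|\tau|$, let $\kappa_l(\tau)=(\Omega_{ll}+\Sigma_{ll}\tau)^{1/2}$ be positive or positive imaginary. Then
\[
\mathcal G(x,\tau)=\diag\bigl(\e^{-\kappa_l|x|}/(2\kappa_l)\bigr)
\]
is a fundamental solution of $-\partial_x^2+\Omega+\Sigma\tau$, and
\begin{equation}\label{eqn:Green}
|\partial_\tau^l\partial_x^r\mathcal G(x,\tau)|\le C_l|\tau|^{(r-1-l)/2}\langle x\rangle^l,\qquad r=0,1,\quad l\ge0.
\end{equation}

\begin{lem}\label{lem:Jost}
Let $\Lambda_0$ be large, $\tau\le-\Lambda_0$, $j\in\{1,2\}$ and $k_j=(|\tau|-\omega_j)^{1/2}$. The equation $(-\partial_x^2+\Omega+\Sigma\tau-\mathcal V)Y=0$ has a solution $Y^j(x,\tau)$ such that
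\[
Y^j=\e^{\i k_jx}\mathbf e_j+O(|\tau|^{-1/2}),\qquad|\partial_\tau^l\partial_x^rY^j|\le C_l|\tau|^{(r-l)/2}\langle x\rangle^l
\]
for $r=0,1$ and $l\ge0$.
\end{lem}

\begin{proof}
Take $c>0$ with $\e^{2c|x|}\mathcal V\in L^1$. By \eqref{eqn:Green}, a Neumann series solves $Y^j=\e^{\i k_jx}\mathbf e_j+\mathcal G*(\mathcal VY^j)$ in $\e^{c|x|}L^\infty$, and $\partial_\tau^lY^j=O(|\tau|^{-l/2})$ in that space. Inserting these bounds in the right-hand side gives the estimates.
\end{proof}

Let $\Lambda\ge2\Lambda_0$; its value is fixed in Section~5.2. Take a smooth function $\varpi(\tau)$ that vanishes for $\tau\ge-5\Lambda$ and equals $|\tau|^{-1/2}$ for $\tau\le-6\Lambda$. Set
\[
\Gamma^j_\alpha(\tau)=c_\alpha\varpi(\tau)\bigl(Y^j_{j_\alpha}-Y^j_{j_\alpha+2}\bigr)(x_\alpha,\tau).
\]
The following result takes the place of the Fermi golden rule.

\begin{prop}\label{prop:slip}
Let $B_\alpha$ be real-valued, real analytic functions on $\Rset$ of polynomial growth. If
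\begin{equation}\label{eqn:norad}
\sum_\alpha\Gamma^j_\alpha(D_t)\bigl(|B_\alpha|^{p-1}B_\alpha\bigr)=0,\qquad j=1,2,
\end{equation}
then none of the $B_\alpha$ changes sign.
\end{prop}

\begin{proof}
Discard those $B_\alpha$ that vanish identically, and suppose that one of the others changes sign at $t=0$. Let $n_\alpha\ge0$ be the order of vanishing of $B_\alpha$ there. Near $t=0$, the function $S_\alpha=|B_\alpha|^{p-1}B_\alpha$ is a smooth nonvanishing multiple of $|t|^{n_\alpha(p-1)}t^{n_\alpha}$. Call $\alpha$ singular if $n_\alpha(p-1)$ is not an even integer. Otherwise $S_\alpha$ is smooth near $0$. By the condition on $p$ in \textbf{(A1)}, every $\alpha$ with $n_\alpha$ odd is singular, so singular indices exist.

Let $\varphi\in C_c^\infty$ equal $1$ near $0$, with no other zero of any $B_\alpha$ in its support. We have $|\partial^l_\tau\Gamma^j_\alpha|\le C_l\langle\tau\rangle^{-l/2}$. So the kernel of $\Gamma^j_\alpha(D_t)$ agrees with a Schwartz function outside any neighborhood of $0$, and the same holds for $v^j=\sum_\alpha\Gamma^j_\alpha(D_t)(\varphi S_\alpha)$. By \eqref{eqn:norad},
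\[
v^j=-\sum_\alpha\Gamma^j_\alpha(D_t)\bigl((1-\varphi)S_\alpha\bigr),
\]
which is smooth near $0$. Hence $v^j$ is a Schwartz function.

For nonsingular $\alpha$, the transform $\widehat{\varphi S_\alpha}$ decays rapidly. For singular $\alpha$, the endpoint expansion of Fourier integrals \cite[Section~2.8]{Er56} gives
\[
\widehat{\varphi S_\alpha}(\tau)=(A_\alpha+o(1))|\tau|^{-1-n_\alpha p}\qquad(\tau\to-\infty).
\]
Here $A_\alpha$ is a nonzero multiple of $\e^{\i\pi(n_\alpha p+1)}+(-1)^{n_\alpha}$, so $A_\alpha\ne0$. Choose a singular $\alpha_0$ with the least $n_{\alpha_0}$, and take $j=j_{\alpha_0}$. The rapid decay of $\widehat{v^j}$ and Lemma~\ref{lem:Jost} yield
\[
\sum_{\alpha:\ j_\alpha=j,\ n_\alpha=n_{\alpha_0}}c_\alpha A_\alpha\e^{\i kx_\alpha}\to0\qquad(k\to\infty).
\]
This is impossible, since the nodes are distinct and the sum therefore has positive mean square.
\end{proof}

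\subsection{A Liouville Theorem}

We have $\Ker\mathcal L_-=Z_-$, $\mathcal L_-(xU)=-2U'$ and $\langle xU,U'\rangle=-\frac12\|U\|_{L^2}^2$. So $b\in X_-$ and $\mathcal L_-b\in Z_+$ imply $b\in Z_-$. Together with \textbf{(A3)}, this says that the kernel of the form $\mathcal Q$ on $X$ is $Z$. The form is a compact perturbation of a coercive one, and $Z_\mp\perp X_\pm$. Therefore
\begin{equation}\label{eqn:Fred}
\dist_{H^1}(\eta,Z)\le C\dist_{H^1}(\mathcal L_-b-\i\mathcal L_+a,Z)
\end{equation}
for $\eta=a+\i b\in X$, whenever the right-hand side is finite.

\begin{prop}\label{prop:Liouville}
Let $\eta=a+\i b:\Rset\to X$ be weakly continuous and of polynomial growth in $H^1$, and let it solve
\begin{equation}\label{eqn:lin}
\partial_ta=\mathcal L_-b,\qquad\partial_tb=-\mathcal L_+a.
\end{equation}
Suppose that $\mathcal Q(\eta(t))\le0$ for all $t$, and that no nodal value of $b(t)$ changes sign as a function of $t$. Then $\eta(t)\in Z$ for all $t$.
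\end{prop}

\begin{proof}
Take $0\le\varphi\in C_c^\infty$ with $\varphi(0)=1$. Apply \eqref{eqn:Fred} $l$ times, each time using \eqref{eqn:lin} and integrating by parts. For $l$ large we obtain
\begin{equation}\label{eqn:avg}
\dist_{H^1}\Bigl(\int\varphi(t/T)\eta\,\d t,Z\Bigr)\le C^lT^{-l}\Bigl\|\int\varphi^{(l)}(t/T)\eta\,\d t\Bigr\|_{H^1}\to0
\end{equation}
as $T\to\infty$. The nodal values of elements of $Z_-$ are zero. Since each nodal value of $b$ has one sign, \eqref{eqn:avg} and Fatou's lemma show that it vanishes identically.

Since $a(0)\perp Z_-$, we can solve $\mathcal L_-w(0)=a(0)$. Set $w(t)=w(0)+\int_0^tb$. Then $\mathcal L_-w=a$, and the nodal values of $w$ are constant in time. By \eqref{eqn:avg}, the distance of $\int\varphi(t/T)w\,\d t$ from $Z_-+\Rset\,xU$ tends to zero. The nodal values of $xU$ are zero, so those of $w$ are zero as well.

The form of $\mathcal L_-$ is nonnegative on the space $H^1_{\mathrm n}$ of $H^1$ functions with zero nodal values. Indeed,
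\[
\langle\mathcal L_-\psi,\psi\rangle=\sum_j\int U_j^2\,|(\psi_j/U_j)'|^2\,\d x
\]
if each $\psi_j\in C_c^\infty$ vanishes near the zeros of $U_j$, and such $\psi$ are dense in $H^1_{\mathrm n}$. Thus $N(t)=\langle\mathcal L_-w,w\rangle\ge0$. We have $N'=2\langle\mathcal L_-w,b\rangle=2\langle a,b\rangle$. This function is locally absolutely continuous, and $\mathcal Q(\eta)\le0$ gives, almost everywhere,
\[
N''=2\langle\mathcal L_-b,b\rangle-2\langle\mathcal L_+a,a\rangle\ge4\langle\mathcal L_-b,b\rangle\ge0.
\]
The Cauchy-Schwarz inequality on $H^1_{\mathrm n}$ yields $(N')^2\le NN''$. So $\log(1+N)$ is convex. It grows at most logarithmically, and hence it is constant.

It follows that $\langle\mathcal L_-b,b\rangle=0$, and then that $\mathcal L_-b$ annihilates $H^1_{\mathrm n}$, for almost every $t$. So $\partial_ta=0$ away from the nodes, and $a$ is independent of $t$. By \eqref{eqn:avg}, $a\in Z_+$. Then $\partial_tb=0$, and \eqref{eqn:avg} gives $b\in Z_-$.
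\end{proof}

\section{Radiation of Trapped Solutions}

Suppose that Theorem~\ref{thm:escape} is false. After removing the factors $\e^{\i\omega_jt}$, we have a sequence of global solutions of
\begin{equation}\label{eqn:rot}
\i\partial_tu+\partial_x^2u-\omega u+f(u)=0
\end{equation}
which satisfy \eqref{eqn:lower} and
\[
\epsilon_0:=\sup_td(t)\to0,\qquad d(t):=\dist_{H^1}(u(t),GU).
\]
We keep this setting until the end of Section~5.3 and omit the index of the sequence. Constants do not depend on this index, and $o(\cdot)$ refers to the limit along the sequence.

\subsection{Slowly Varying Scales}

Choose $g_t\in G$ with $\|u(t)-g_tU\|_{H^1}=d(t)$.

\begin{lem}\label{lem:drift}
For each member of the sequence, $d_*:=\inf_td(t)>0$. For all $g\in G$ and $t\in\Rset$, the function $\xi=g^{-1}u(t)-U$ satisfies
\begin{equation}\label{eqn:coer}
\|\xi\|_{H^1}^2\le C\int(|U|^2+|\xi|^2)|\xi|^2\,\d x.
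\end{equation}
Moreover, $d(t)\le Cd(s)$ for $|t-s|\le1$, and for all $s,t$
\begin{equation}\label{eqn:drift}
\|u(t)-g_sU\|_{H^1}\le Cd(s)+C\Bigl|\int_s^td(t')\,\d t'\Bigr|.
\end{equation}
\end{lem}

\begin{proof}
The constant $\mathcal S(U)-\mathcal S(u)$ is positive and at most $Cd(t)^2$, so $d_*>0$. Expanding $\mathcal S(U+\xi)<\mathcal S(U)$ and using $|\D^2W(u)|\le C|u|^2$ gives \eqref{eqn:coer}. In particular, $\|\xi\|_{H^1}\le C\|\xi\|_{L^2}$. Since $g_sU$ solves \eqref{eqn:rot}, Gronwall's inequality in $L^2$ now gives $\|u(t)-g_sU\|_{H^1}\le Cd(s)$ for $|t-s|\le1$. Summing over unit intervals proves \eqref{eqn:drift}.
\end{proof}

The map $g\mapsto gU$ is a proper embedding. Hence the distance from $g$ to the identity is at most $C\|gU-U\|_{H^1}$ when this norm is small. Let $y(t)$ be the translation parameter of $g_t$ at integer times, interpolated linearly. Then $|y'|\le Cd$.

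The function $d$ may vary quickly, so we introduce an envelope. Put $\nu=\theta/20$ and
\[
L(t)^2=\inf_s\bigl(d(s)^{-2\nu}+|t-s|\bigr),\qquad\epsilon(t)=L(t)^{-1/\nu}.
\]
The function $L^2$ is $1$-Lipschitz and $d\le\epsilon\le\epsilon_0$. Thus $L\to\infty$ and $|y'|+|L'|\to0$ uniformly. The exponential decay of $U$ gives
\begin{equation}\label{eqn:far}
\|u(t)\|_{H^1(|x-y|\ge L/16)}\le C(d+\epsilon^3)\le C\epsilon.
\end{equation}
Let $T_*=d_*^{-2p-1}$, so that $T_*\ge\sup L^2$, and define
\[
\E[\varphi]=\int_\Rset\varphi(t)\langle t/T_*\rangle^{-2}\,\d t.
\]

\begin{lem}\label{lem:env}
We have $1+\E[\epsilon^{2p+3\nu}]=o(\E[d^{2p}])$.
\end{lem}

\begin{proof}
First, $\E[d^{2p}]\ge T_*d_*^{2p}\ge1/\epsilon_0$. Next let $\sigma=2p+3\nu$. The values of $d$ on a unit interval are comparable, so
\[
\epsilon(t)^\sigma\le C\int\bigl(d(s)^{-2\nu}+|t-s|\bigr)^{-\sigma/(2\nu)}\,\d s.
\]
Integrate in $t$, using $\langle t/T_*\rangle^{-2}\le2\langle s/T_*\rangle^{-2}\langle(t-s)/T_*\rangle^2$, $\sigma/(2\nu)>3$ and $T_*\ge d^{-2\nu}$. This gives $\E[\epsilon^\sigma]\le C\E[d^{\sigma-2\nu}]\le C\epsilon_0^\nu\E[d^{2p}]$.
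\end{proof}

\subsection{High-Frequency Flux}

Fix a smooth function $\chi(k)\in[0,1]$ that vanishes for $k\le4$ and equals $1$ for $k\ge5$. We measure the radiation by
\[
\mathcal R(t)=\frac1L\sum_\pm\int_{L/2\le|x-y|\le4L}|\chi(\pm D_x)u|^2\,\d x.
\]

\begin{prop}\label{prop:flux}
We have $\E[\mathcal R]=o(\E[d^{2p}])$.
\end{prop}

\begin{proof}
We treat positive frequencies in $x>y$. The other three cases follow by $x\mapsto-x$ and $u\mapsto\bar u(-t)$.

\emph{Step 1: dispersion far from the wave.}
Let $w=\phi((x-y)/L)u$, where $\phi$ is a smooth cutoff that vanishes on $(-\infty,\frac1{16}]$ and equals $1$ on $[\frac18,\infty)$. Put
\[
\Theta(t)=\|w\|_{L^2}^2\|w\|_{L^\infty}^{2p-2},\qquad\tilde d=d+\epsilon^3.
\]
By \eqref{eqn:far}, $\|(\i\partial_t+\partial_x^2-\omega)w\|_{L^2}\le C(L^{-1}+\epsilon^2)\tilde d$. Fix $T\ge1$. On $[t,t+T]$ we have $\tilde d\le C_T\tilde d(t)$. So, far enough along the sequence, Strichartz estimates bound the $L^\infty L^2$ and $L^4L^\infty$ norms of $w$ on this interval by $C\tilde d(t)$, with $C$ independent of $T$. Since $2p-2<4$, H\"older's inequality gives
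\[
\frac1T\int_t^{t+T}\Theta\le CT^{-(p-1)/2}\tilde d(t)^{2p}.
\]
Apply $\E$ and Lemma~\ref{lem:env}. As $T$ is arbitrary and $2p+3\nu<6$, we obtain
\begin{equation}\label{eqn:calE}
\mathcal E:=1+\E[\epsilon^6]+\E[\Theta]=o(\E[d^{2p}]).
\end{equation}

\emph{Step 2: a localized mass.}
For $r=0,1,\dots$ let
\begin{gather*}
\chi_r(k)=\chi(2+2^r(k-2)),\qquad J_r=[\tfrac14+2^{-r-2},5-2^{-r}],\\
\mathcal R_r=L^{-1}\|\chi_r(D_x)u\|_{L^2(y+LJ_r)}^2.
\end{gather*}
We have to estimate $\E[\mathcal R_0]$. Take a smooth $\psi_r\in[0,1]$ that equals $1$ on $J_r$, is supported in its $2^{-r-4}$-neighborhood, and satisfies $|\psi_r^{(l)}|\le C_l2^{rl}$. Fix $r$ and put
\[
z=\chi_r(D_x)u,\qquad\psi=\psi_r\Bigl(\frac{x-y}L\Bigr),\qquad A(t,x)=\frac1L\int_{-\infty}^x\psi^2\,\d x'.
\]
Then $A$ is bounded, and $A_t=-(y'+L'(x-y)/L)A_x$ satisfies $|A_t|\le A_x$.

In this proof $C_r$ denotes a constant of the form $C^{r+1}$, and a term is \emph{negligible} if it is at most $C_r\epsilon^6$. Terms of size $C_rL^{-N}$ with a fixed $N\ge6/\nu$ are negligible. This applies to the tails, at distances $\ge c2^{-r}L$, of the kernels of the multipliers below. It also applies to the tails, at frequencies $\ge c2^{-r}$, of the Fourier transforms of $\psi$, $A_x$ and $A_t$. In particular, \eqref{eqn:far} gives $\|\chi_r(D_x)u\|_{H^1(x\ge y+L/8)}\le C_r\epsilon$.

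From \eqref{eqn:rot},
\begin{equation}\label{eqn:mass}
\begin{split}
\frac{\d}{\d t}\int A|z|^2={}&\int A_t|z|^2+\frac2L\Im\int\overline{\psi z}\cdot\partial_x(\psi z)\\
&+2\Re\int\i A\bar z\cdot\chi_r(D_x)f(u).
\end{split}
\end{equation}
The spectrum of $z$ lies in $k\ge2$, so the part of $\psi z$ in $k\le1$ is negligible in $H^1$. Hence the first two terms add up to at least $\mathcal R_r-C_r\epsilon^6$. Since $f-f^{\mathrm c}=O(|u|^{2p-1})$, replacing $f$ by $f^{\mathrm c}$ in the last term costs at most $C\Theta+C_r\epsilon^6$.

\emph{Step 3: removal of the cubic term.}
Write $u=\int\e^{\i kx}\hat u\,\d k$ and $\Delta=k_1-k_2+k_3-k_4$. For a symbol $\mathfrak n(k_1,\dots,k_4)$ define the density
\[
\{\mathfrak n\}=\sum_{j,l}\beta_{jl}\int_{\Rset^4}\mathfrak n\,\e^{\i\Delta x}\,\hat u_j(k_1)\overline{\hat u_j(k_2)}\hat u_l(k_3)\overline{\hat u_l(k_4)}\,\d k.
\]
Polynomial factors in $\mathfrak n$ act as derivatives; in particular, $\{\i\Delta\mathfrak n\}=\partial_x\{\mathfrak n\}$. Let $\mathfrak m=\chi_r^2$ and $\mathfrak m_i=\mathfrak m(k_i)$. Then
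\begin{align*}
2\Re\bigl(\i\bar z\cdot\chi_r(D_x)f^{\mathrm c}(u)\bigr)
&=\i\{\chi_r(k_2)\chi_r(k_2+\Delta)-\chi_r(k_1)\chi_r(k_1-\Delta)\}\\
&=-\tfrac\i2\{\mathfrak m_1-\mathfrak m_2+\mathfrak m_3-\mathfrak m_4\}+\partial_x\{\mathfrak n_1\},
\end{align*}
where we used $\beta_{jl}=\beta_{lj}$ to exchange $(k_1,k_2)$ with $(k_3,k_4)$, and
\[
\mathfrak n_1=\int_0^1\bigl(\chi_r(k_2)\chi_r'(k_2+s\Delta)+\chi_r(k_1)\chi_r'(k_1-s\Delta)\bigr)\d s.
\]
Since $k_3-\Delta=k_2+k_4-k_1$, we have
\begin{align*}
\mathfrak m_1-\mathfrak m_2+\mathfrak m_3-\mathfrak m_4&=(k_2-k_1)(k_4-k_1)\mathfrak b+\Delta\mathfrak n_2,\\
\Phi:=k_1^2-k_2^2+k_3^2-k_4^2&=2(k_2-k_1)(k_4-k_1)+\Delta(2k_3-\Delta),
\end{align*}
with
\begin{gather*}
\mathfrak b=\int_0^1\!\!\int_0^1\mathfrak m''\bigl(k_1+s(k_2-k_1)+s'(k_4-k_1)\bigr)\d s\,\d s',\\
\mathfrak n_2=\int_0^1\mathfrak m'(k_3-s\Delta)\,\d s.
\end{gather*}
Consequently,
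\begin{gather*}
2\Re\bigl(\i\bar z\cdot\chi_r(D_x)f^{\mathrm c}(u)\bigr)=\tfrac14\{-\i\Phi\mathfrak b\}+\partial_x\{\mathfrak n\},\\
\mathfrak n=\mathfrak n_1-\tfrac12\mathfrak n_2+\tfrac14(2k_3-\Delta)\mathfrak b.
\end{gather*}
By \eqref{eqn:rot}, $\partial_t\{\mathfrak b\}$ equals $\{-\i\Phi\mathfrak b\}$ plus four terms in which one factor $u$ is replaced by $\i f(u)$.

Apply Fourier inversion to the test functions $\chi_r'$, $\mathfrak m'$ and $\mathfrak m''$. This writes $\{\mathfrak b\}$ and $\{\mathfrak n\}$ as superpositions, of total weight at most $C_r$, of products of four translates. The factors are $u$, $z$ or their conjugates, and each product carries at most one derivative. Translations longer than $2^{-r-6}L$ contribute negligibly. So the four terms containing $f(u)$ are at most $C_r\epsilon^6$ after integration against $A$. For the functional
\[
\mathcal I_r=\Re\int A\bigl(|z|^2-\tfrac14\{\mathfrak b\}\bigr)\d x,\qquad|\mathcal I_r|\le C_r,
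\]
we therefore obtain
\begin{equation}\label{eqn:Ir}
\mathcal I_r'\ge\mathcal R_r-C_r(\epsilon^6+\Theta)-\Bigl|\int A_x\{\mathfrak n\}\,\d x\Bigr|-\Bigl|\int A_t\{\mathfrak b\}\,\d x\Bigr|.
\end{equation}

\emph{Step 4: the remaining quartic terms.}
In the last two integrals write $u=u^\flat+u^\sharp$, with $u^\sharp=\chi_{r+1}(D_x)u$. The spectrum of $u^\flat$ lies in $k\le2+3\cdot2^{-r-1}$, whereas $\chi_r$ vanishes for $k\le2+4\cdot2^{-r-1}$. If all four factors are $u^\flat$, then $\mathfrak b$ and $\mathfrak n$ vanish unless $|\Delta|\ge2^{-r-1}$. This contribution involves only the Fourier tails of $A_x$ and $A_t$, so it is negligible.

Every other term has a factor $u^\sharp$, or $z=\chi_r(D_x)u^\sharp$. If the derivative falls on this factor, we integrate by parts. Up to a negligible error, the $L^2$ norm of this factor on the support of $\psi$ is at most $(L\mathcal R_{r+1})^{1/2}$. The other three factors have $H^1$ norm at most $C_r\epsilon$ there. The weights $A_x,A_t$ and their $x$-derivatives are at most $C_r/L$. Hence \eqref{eqn:Ir} becomes
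\[
\mathcal I_r'\ge\mathcal R_r-C_r\bigl(\epsilon^6+\Theta+\epsilon^3\mathcal R_{r+1}^{1/2}\bigr).
\]
Integration by parts in $t$ gives $|\E[\mathcal I_r']|\le2\sup|\mathcal I_r|\le C_r$. Therefore
\[
\E[\mathcal R_r]\le C_r\bigl(\mathcal E+\mathcal E^{1/2}\E[\mathcal R_{r+1}]^{1/2}\bigr).
\]
The numbers $q_r=1+\E[\mathcal R_r]/\mathcal E$ thus satisfy $q_r\le C^{r+1}q_{r+1}^{1/2}$. For each solution they are bounded in $r$, since $\mathcal R_r\le\|u\|_{L^2}^2$. Iteration gives $q_0\le\prod_{r\ge0}C^{(r+1)2^{-r}}=C^4$. The proposition follows from \eqref{eqn:calE}.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Choice of a Time Window}

Fix an integer $n\ge1+10/\nu$. Let $\mathsf w_s(t)=\langle(t-s)/L(s)\rangle^{-2n}$ for $|t-s|\le L(s)^2/2$, and $\mathsf w_s(t)=0$ otherwise. On this interval $\frac12\le L(t)^2/L(s)^2\le\frac32$. Hence
\[
\int L(s)^{-1}\mathsf w_s(t)\langle s/T_*\rangle^{-2}\,\d s\asymp\langle t/T_*\rangle^{-2}.
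\]
By Fubini's theorem, Lemma~\ref{lem:env} and Proposition~\ref{prop:flux}, we can choose $s$ such that
\begin{equation}\label{eqn:window}
\int\mathsf w_s\,(\mathcal R+\epsilon^{2p+3\nu})\,\d t=o(\mathcal D^2),\qquad\mathcal D^2:=\int\mathsf w_s\,d^{2p}\,\d t.
\end{equation}
Using the symmetries, we assume that $s=0$ and that $g_0$ is the identity.

From now on $L$ and $\epsilon$ stand for $L(0)$ and $\epsilon(0)$, so that $L=\epsilon^{-\nu}$. Let $J=[-L^2/2,L^2/2]$ and $\xi=u-U$. By \eqref{eqn:drift}, for $t\in J$,
\begin{equation}\label{eqn:lambda}
d(t)\le C\epsilon,\qquad\|\xi(t)\|_{H^1}\le\lambda:=CL^2\epsilon,\qquad|y(t)|\le1.
\end{equation}
From \eqref{eqn:window} and $\theta=20\nu$ we get
\begin{equation}\label{eqn:sizes}
L^{3/2}\lambda^3\le L^{3/2}\lambda^{p+\theta/2}\le C\epsilon^{p+\nu}=o(\mathcal D),\qquad\mathcal D\le CL^{1/2}\epsilon^p.
\end{equation}

For functions of $t$ we use the norm $\|\varphi\|_*=\|\langle t/L\rangle^{-n}\varphi\|_{L^2(\Rset)}$. If $|\varphi|\le1$, the times $|t|\ge L^2/4$ contribute at most $CL^{1-n}\le C\epsilon^{10}$ to it. Such contributions are smaller than all the bounds below, and we omit them. Plancherel's theorem in the dual space shows that
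\begin{equation}\label{eqn:mult}
\|M(D_t)\varphi\|_*\le C\max_{0\le l\le n}L^{-l}\|M^{(l)}\|_{L^\infty}\|\varphi\|_*.
\end{equation}

\subsection{Radiation from the Nodes}

Let $P=P_0(D_t/\Lambda)$, where $P_0$ is smooth, real and even, vanishes on $[-1,1]$, and equals $1$ outside $[-2,2]$. Set
\[
b_\alpha(t)=\Im\xi_{j_\alpha}(t,x_\alpha),\qquad\mathcal T^j=\sum_\alpha\Gamma^j_\alpha(D_t)\bigl(|b_\alpha|^{p-1}b_\alpha\bigr).
\]

\begin{prop}\label{prop:rad}
If $\Lambda$ is a sufficiently large constant, then
\[
\|Pb_\alpha\|_*\le CL^{3/2}\lambda^2,\qquad\|\mathcal T^j\|_*=o(\mathcal D).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the region $L\le|x|\le2L$.} We claim that
\begin{equation}\label{eqn:bdry}
\frac1L\int_{L\le|x|\le2L}\|P\xi(\cdot,x)\|_*\,\d x=o(\mathcal D).
\end{equation}
We have $P\xi=Pu$. For $t\in J$ the region lies in $\{L(t)/2\le|x-y(t)|\le4L(t)\}$. So \eqref{eqn:window} and the Cauchy-Schwarz inequality give the bound for the parts $P\chi(\pm D_x)u$.

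Let $\chi_*(k)=1-\chi(k)-\chi(-k)$. By \eqref{eqn:rot}, the remaining part $P\chi_*(D_x)u$ is obtained from $f(u)$ by the multiplier
\[
P_0(\tau/\Lambda)\chi_*(k)(\tau+k^2+\omega)^{-1}.
\]
For large $\Lambda$ this multiplier is smooth, has bounded derivatives, and is compactly supported in $k$. By \eqref{eqn:mult}, for every $N$,
\[
\|P\chi_*(D_x)u(\cdot,x)\|_*\le C_N\int\langle x-x'\rangle^{-N}\|f(u(\cdot,x'))\|_*\,\d x'.
\]
The last norm is at most $CL^{1/2}$ everywhere. By \eqref{eqn:far} it is at most $CL^{1/2}\epsilon^3$ for $|x'|\ge L/2$. With \eqref{eqn:sizes} this proves \eqref{eqn:bdry}.

\emph{Step 2: high frequencies are of second order.}
Let $\zeta(x)=\zeta_0(x/L)$ be a smooth cutoff, equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge2L$. Put $\Xi=P(\xi,\bar\xi)$, $\mathbf Q=(Q,\bar Q)$ and $\mathbf R=(R,\bar R)$, the last two evaluated at $(x,\xi(t,x))$. Then
\begin{equation}\label{eqn:cut}
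(-\partial_x^2+\Omega+\Sigma D_t-\mathcal V)(\zeta\Xi)=\zeta P(\mathbf Q+\mathbf R)-2\partial_x(\zeta'\Xi)+\zeta''\Xi.
\end{equation}
The function $\zeta\Xi$ has compact support in $x$ and time spectrum in $|\tau|\ge\Lambda$. So we can move $\mathcal V\zeta\Xi$ to the right-hand side and convolve in $x$ with $P_0(2D_t/\Lambda)\mathcal G(x,D_t)$. For $|x|\le4L$, \eqref{eqn:Green} and \eqref{eqn:mult} bound this operator by $C\Lambda^{-1/2}$ and its $x$-derivative by $C$, with $C$ independent of $\Lambda$. Thus the finite number $\mathcal X=\sup_x\|\zeta\Xi(\cdot,x)\|_*$ satisfies
\[
\mathcal X\le C\Lambda^{-1/2}\|\mathcal V\|_{L^1}\mathcal X+C\int\zeta\,\|\mathbf Q+\mathbf R\|_*\,\d x+o(\mathcal D).
\]
We fix $\Lambda$ so large that the first term is at most $\mathcal X/2$. Lemma~\ref{lem:Taylor}, \eqref{eqn:lambda} and \eqref{eqn:sizes} then give $\mathcal X\le CL^{3/2}\lambda^2$. This proves the first assertion.

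\emph{Step 3: pairing with the Jost solutions.}
Let $M^j(x)=\varpi(D_t)Y^j(x,D_t)^{\mathrm T}$. By Lemma~\ref{lem:Jost} and \eqref{eqn:mult}, the operators $M^j(x)$ and $\partial_xM^j(x)$ are bounded for $\|\cdot\|_*$, uniformly in $|x|\le2L$. Apply $M^j(x)$ to \eqref{eqn:cut} and integrate by parts in $x$. The left-hand side gives zero because $\mathcal V$ is symmetric. Since $M^jP=M^j$, \eqref{eqn:bdry} yields
\begin{equation}\label{eqn:pair}
\Bigl\|\int\zeta M^j(x)(\mathbf Q+\mathbf R)\,\d x\Bigr\|_*=o(\mathcal D).
\end{equation}

The time spectra of $Q(x,\xi-P\xi)$ and its conjugate lie in $[-4\Lambda,4\Lambda]$, so $M^j$ annihilates them. The kernel of $1-P$ is a fixed Schwartz function. Hence $P\xi$ is bounded, and $|P\xi|\le C\lambda$ for $|t|\le L^2/4$. At those times
\[
|Q(x,\xi)-Q(x,\xi-P\xi)|\le C\rho(x)\lambda|P\xi|.
\]
So $\mathbf Q$ contributes at most $C\lambda\mathcal X\le CL^{3/2}\lambda^3=o(\mathcal D)$ to \eqref{eqn:pair}.

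In the term with $\mathbf R$ we discard the complement of $I$, replace $M^j(x)$ by $M^j(x_\alpha)$ on each $I_\alpha$, and apply \eqref{eqn:point}. The result is $\i\mathcal T^j$. By \eqref{eqn:Rstar} and \eqref{eqn:point}, the error is at most $CL^{1/2}(\lambda^{p+\theta/2}+L\lambda^3)=o(\mathcal D)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:escape}}

We first select a time in the window. Equip $J$ with the probability measure $\mathcal D^{-2}\langle t/L\rangle^{-2n}d(t)^{2p}\,\d t$. By \eqref{eqn:sizes}, the set where $d<\epsilon^{5/4}$ has measure at most $CL\epsilon^{5p/2}\mathcal D^{-2}=o(1)$. For a function $\varphi$ put
\[
\mathcal N_\varphi(t_1)=d(t_1)^{-2p}\int_\Rset\langle t-t_1\rangle^{-2n-2}|\varphi(t)|^2\,\d t.
\]
Since $\langle t_1/L\rangle^{-2n}\le C\langle t/L\rangle^{-2n}\langle t-t_1\rangle^{2n}$, the mean of $\mathcal N_\varphi$ is at most $C\mathcal D^{-2}\|\varphi\|_*^2$. This is $O(1)$ for $\varphi=d^p$. By Proposition~\ref{prop:rad} and \eqref{eqn:sizes}, it is $o(1)$ for $\varphi=\mathcal T^j$ and for $\varphi=\epsilon^{p-1}Pb_\alpha$.

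Chebyshev's inequality therefore gives $t_1\in J$ such that, with $\delta=d(t_1)$,
\begin{gather}
\epsilon^{5/4}\le\delta\le C\epsilon,\qquad\int\langle t\rangle^{-2n-2}d(t_1+t)^{2p}\,\d t\le C\delta^{2p},\label{eqn:t1}\\
\delta^{-p}\mathcal T^j(t_1+\cdot)\to0,\qquad\delta^{-1}Pb_\alpha(t_1+\cdot)\to0.\label{eqn:t1b}
\end{gather}
The limits hold in $L^2(\langle t\rangle^{-2n-2}\d t)$, and hence as tempered distributions.

Let $g=g_{t_1}$ and
\[
\eta(t)=\delta^{-1}\bigl(g^{-1}u(t_1+t)-U\bigr).
\]
By \eqref{eqn:t1} and Lemma~\ref{lem:drift}, $\|\eta(t)\|_{H^1}\le C\langle t\rangle^{n+2}$. By \eqref{eqn:rot}, $\partial_t\eta$ obeys the same bound in $H^{-1}$. A subsequence converges locally uniformly on $\Rset^2$, and weakly in $H^1$ for each $t$, to a weakly continuous solution $\eta_\infty=a+\i b$ of \eqref{eqn:lin} of polynomial growth. Expanding \eqref{eqn:lower} in $\delta$ and using the weak lower semicontinuity of $\mathcal Q$, we find
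\[
\eta_\infty(t)\in X,\qquad\mathcal Q(\eta_\infty(t))\le0\qquad\text{for all }t.
\]
We have $\|\eta(0)\|_{H^1}=1$, so \eqref{eqn:coer} gives $\int|U|^2|\eta_\infty(0)|^2\,\d x>0$. By the minimality of $g$, the function $\eta(0)$ is orthogonal to $Z$ for the real inner product of $H^1$. Hence
\begin{equation}\label{eqn:nontriv}
\eta_\infty(0)\notin Z.
\end{equation}

Let $B_\alpha(t)$ be the nodal values of $b(t)$. We have $\xi(t_1+t)=gU-U+\delta g\eta(t)$, and by \eqref{eqn:lambda} the element $g$ is within $C\lambda$ of the identity. Since $U_{j_\alpha}(x_\alpha)=0$,
\[
\Im(gU)_{j_\alpha}(x_\alpha)=O(\lambda^2)=o(\delta).
\]
So $\delta^{-1}b_\alpha(t_1+t)\to B_\alpha(t)$ locally uniformly, with a uniform polynomial bound. We may therefore pass to the limit in \eqref{eqn:t1b}. This gives \eqref{eqn:norad} and $PB_\alpha=0$.

The second identity says that $B_\alpha$ has compact spectrum, so $B_\alpha$ is real analytic. By Proposition~\ref{prop:slip}, no $B_\alpha$ changes sign. Proposition~\ref{prop:Liouville} then gives $\eta_\infty(0)\in Z$, contrary to \eqref{eqn:nontriv}.\qed

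\subsection{Proof of Theorem~\ref{thm:main}}

If $\KH=0$, stability follows by the usual argument \cite{GSS90}. The form $\mathcal Q$ is nonnegative on $X$ with kernel $Z$, so it is coercive on $X\cap Z^\perp$. For large $A$, the conserved and $G$-invariant functional
\[
\mathcal S+A\sum_j\bigl(\mathcal M_j-\mathcal M_j(U)\bigr)^2+A\mathcal P^2
\]
has a Hessian at $U$ that is coercive on $Z^\perp$. It therefore controls the distance to $GU$ near this orbit.

Let $\KH>0$, and take $\eta\in X$ with $\mathcal Q(\eta)<0$. The differentials of $\mathcal M_1,\mathcal M_2,\mathcal P$ at $U$ are independent. So their common level set contains a curve $U+\delta\eta+O(\delta^2)$, on which
\[
\mathcal H-\mathcal H(U)=\tfrac12\delta^2\mathcal Q(\eta)+o(\delta^2)<0
\]
for small $\delta\ne0$. By Theorem~\ref{thm:escape}, the wave is orbitally unstable.

Finally, suppose that some $U_j$ changes sign. By Sturm's theorem there is $b\in H^1$ with $\langle\mathcal L_-b,b\rangle<0$. For $c=2\langle b,U'\rangle/\|U\|_{L^2}^2$ we have $b+cxU\in X_-$ and
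\[
\langle\mathcal L_-(b+cxU),b+cxU\rangle=\langle\mathcal L_-b,b\rangle-c^2\|U\|_{L^2}^2<0.
\]
Hence $\KH>0$.\qed

\section{Examples}

\subsection{Power, Cubic and Saturable Nonlinearities}

Let $p$ be as in \textbf{(A1)}; for example, $p$ may be $5/2$ or any irrational number in $(2,3)$. The nonlinearity \eqref{eqn:power} with $\beta_1\ne0$ satisfies \textbf{(A1)} with $h=\beta_1$ and $f^{\mathrm c}=0$. It satisfies \textbf{(A2)} with $m=0$ when $p^{-2}<\omega_2/\omega_1<p^2$, a range that always contains $[\frac14,4]$.

For \eqref{eqn:pert} we have $h=\frac12p\gamma\,\e^{-1/|u|^2}$, so $m$ can be taken arbitrarily large. Thus, for every $\gamma\ne0$ and all frequencies, every nondegenerate sign-changing solitary wave is orbitally unstable. Here $F_0$ may be any cubic or saturable nonlinearity, including that of the Manakov system.

\subsection{Spectrally Stable Waves}

We finish by showing that the instability in Theorem~\ref{thm:main} need not be visible in the spectrum.

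\begin{thm}
Let $p$ be as in {\rm\textbf{(A1)}}. There is a smooth $F_0$ such that, for all small $\gamma\ne0$, the equations \eqref{eqn:CNLS} with \eqref{eqn:pert} have a nondegenerate solitary wave whose linearization has purely imaginary spectrum and which is orbitally unstable.
\end{thm}

\begin{proof}
Take $0\le q\in C_c^\infty(\Rset)$ such that $-\partial_x^2-q$ has exactly one negative eigenvalue, and let $q_\ell(x)=q(x-\ell)+q(-x-\ell)$. As $\ell\to\infty$, the two lowest eigenvalues $-s_0<-s_1$ of $-\partial_x^2-q_\ell$ converge to that eigenvalue, and any others converge to $0$. Fix $\ell$ so large that $q_\ell$ vanishes near $x=0$, that $s_0-s_1<\min\{1,s_1/2\}$, and that the other eigenvalues exceed $-s_1/2$. With $U_0=\sqrt2\sech x$, we can write $q_\ell=\Psi(U_0^2)$ for some $\Psi\in C_c^\infty(0,2)$. Let
\[
F_0=\tfrac12\zeta_1^2+(1+\mu)\Psi(\zeta_1)\zeta_2+\tfrac12\beta_2\zeta_2^2,\qquad\omega_1=1,\quad\omega_2=s_1.
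\]

We use Theorem~2.2 and Proposition~6.1 of \cite{YaYa20}, together with the proof of the latter. They require two bifurcation coefficients $\bar a_2,\bar b_2$ to be nonzero. Let $V_1$ be the eigenfunction for $-s_1$; it has one zero. Then $\bar a_2=-\int q_\ell V_1^2\ne0$, and $\bar b_2$ is a nonconstant affine function of $\beta_2$. We choose $\beta_2$ with $\bar b_2\ne0$. The cited results give a branch of sign-changing waves that bifurcates from $(U_0,0)$ at $\mu=0$. Near the bifurcation point these waves have $\Ker\mathcal L_+=\Rset U'$, a nonsingular matrix $(\partial\mathcal M_j/\partial\omega_l)$, and $\KH=2$.

At the bifurcation point the linearization decouples. Its first component is that of the scalar cubic soliton, which has no nonzero eigenvalue. Hence $\pm\i(s_0-s_1)$ are simple isolated eigenvalues. Their Krein signature is negative, because they arise from the negative eigenvalue of $-\partial_x^2+s_1-q_\ell$. By the symmetry of the spectrum they stay on the imaginary axis, with the same signature, for nearby waves on the branch. Fix such a wave and the corresponding $\mu$.

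By the implicit function theorem modulo translations, the wave persists for \eqref{eqn:pert} with small $\gamma$. The potentials in $\mathcal L_\pm$ depend continuously on $\gamma$ in $L^\infty$, so all the properties just listed persist too. Thus $\KH=2$ and $k_{\mathrm i}^-\ge1$, and \eqref{eqn:index} gives $k_{\mathrm r}=k_{\mathrm c}=0$. The spectrum is therefore purely imaginary. For $\gamma\ne0$ the wave is orbitally unstable by Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:Taylor}}

Let $f^1=\nabla(W-W_0)$ and $\mu(u)=\min\{|u_1|,|u_2|\}$. By \textbf{(A2)}, on bounded sets,
\begin{equation}\label{eqn:symb}
|\D^lf^1(u)|\le C|u|^{p+m}\mu(u)^{p-1-l},\qquad0\le l\le3.
\end{equation}
The part $\nabla W_0$ contributes $O(|z|^3)$ to $R$. For $|z|\le\mu(U)/2$, Taylor's formula bounds the contribution of $f^1$ by $C|U|^{p+m}\mu(U)^{p-4}|z|^3$. For $|z|\ge\mu(U)/2$, estimating each term separately bounds it by $C|U|^{p+m}\mu(U)^{p-3}|z|^2+C|z|^3$. Hence
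\begin{equation}\label{eqn:Rsigma}
|R(x,z)|\le C|U|^{p+m}\mu(U)^{p-1-\sigma}|z|^\sigma+C|z|^3,\qquad2\le\sigma\le3.
\end{equation}
Near a node, $\mu(U(x))\asymp|x-x_\alpha|$. By \eqref{eqn:theta}, the function $|U|^{p+m}\mu(U)^{-1-\theta}$ decays exponentially at infinity. So $\rho=|U|+|U|^{p+m}\mu(U)^{p-3}$ has the required properties. We obtain \eqref{eqn:Rstar} from \eqref{eqn:Rsigma}, taking $\sigma=p+\theta$ outside $I$ and $\sigma=2$ inside $I$, and noting that $(p+3)/2\ge p+\theta/2$.

To prove \eqref{eqn:point}, suppose that $j_\alpha=2$; the other case is symmetric. Let $\mathsf f(v)=|v|^{p-2}v$ and $H_\alpha=h(U(x_\alpha))|U_1(x_\alpha)|^p\ne0$. In a ball of radius $C\lambda^{1/2}$ about $U(x_\alpha)$, the function $f^1(u)-H_\alpha\mathsf f(u_2)\mathbf e_2$ has derivatives of order $l\le3$ bounded by $C\lambda^{1/2}|u_2|^{p-1-l}$. As above, its contribution to $R$ is at most $C\lambda^{5/2}|x-x_\alpha|^{p-3}$. The integral of this over $I_\alpha$ is $O(\lambda^{(p+3)/2})$.

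It remains to integrate $H_\alpha\mathsf r(U_2(x),\xi_2(x))$, where, for real $s\ne0$ and $z\in\Cset$,
\[
\mathsf r(s,z)=\mathsf f(s+z)-\mathsf f(s)-\D\mathsf f(s)z-\tfrac12\D^2\mathsf f(s)(z,z).
\]
For $|z|\le\lambda$ we have
\[
|\mathsf r|+\lambda|\D_z\mathsf r|\le C\min\{\lambda^2|s|^{p-3},\lambda^3|s|^{p-4}\},
\]
and the integral of the right-hand side over $\Rset$ is $C\lambda^p$. We make three changes.
\begin{itemize}
\item We replace $\xi_2(x)$ by $z=\xi_2(x_\alpha)$. Since $|\xi_2(x)-z|\le\lambda^{5/4}$ on $I_\alpha$, this costs $O(\lambda^{p+1/4})$.
\item We substitute $s=U_2(x)$ and freeze the Jacobian at $x_\alpha$. This costs $O(\lambda^{p+1/2})$.
\item We extend the integral to all $s\in\Rset$. This costs $O(\lambda^{(p+3)/2})$.
\end{itemize}
All these errors are $O(\lambda^{p+\theta/2})$, and we are left with $H_\alpha|U_2'(x_\alpha)|^{-1}\int_\Rset\mathsf r(s,z)\,\d s$.

Write $z=a+\i b$. Since $\Re\mathsf f(s+z)=\partial_s|s+z|^p/p$, the function $\Re\mathsf r$ is the $s$-derivative of the difference between $|s+z|^p/p$ and its Taylor polynomial of degree two in $z$. This difference is locally absolutely continuous, and it is $O(|s|^{p-3})$ at infinity. Hence $\int\Re\mathsf r\,\d s=0$. Next,
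\[
\Im\mathsf r=b\bigl(|s+z|^{p-2}-|s+a|^{p-2}\bigr)+b\bigl(|s+a|^{p-2}-|s|^{p-2}-a\,\partial_s|s|^{p-2}\bigr).
\]
The second term is again the derivative of a locally absolutely continuous function that is $O(|s|^{p-3})$ at infinity. The integral of the first term is $C_p|b|^{p-1}b$, where
\[
C_p=\int_\Rset\bigl((1+s^2)^{(p-2)/2}-|s|^{p-2}\bigr)\d s\in(0,\infty).
\]
This proves \eqref{eqn:point} with $c_\alpha=C_pH_\alpha/|U_2'(x_\alpha)|$.\qed

\end{document}
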